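\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}

\title{A determinant proof of the effective Perelli--Zannier Theorem\\ (On primary pseudo-polynomials)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integer sequence which has period $p$ modulo every prime $p$ is called a primary pseudo-polynomial. Perelli and Zannier showed that if such a sequence is $O(\delta^n)$ with $\delta<e$, then it satisfies a linear recurrence with polynomial coefficients. Delaygue and Rivoal gave effective bounds for the degree, height and order of this recurrence. We prove their theorem by estimating one integer determinant. No counting, auxiliary sequence or extrapolation of zeros is needed, and the bound on the degree is about four times smaller when $\delta$ is close to $e$. We also give short proofs of their three other main results: a Hall type characterization, a theorem on algebraic generating series, and a P\'olya type theorem, in which we raise the constant $\log(2\sqrt e)$ to $\log(e+1)$.
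\end{abstract}

\section{Introduction}

The values $a_n$ taken at $n=0,1,2,\ldots$ by a polynomial with integer coefficients have period $k$ modulo $k$, for each $k\ge1$. Hall \cite{hall} gave the name \emph{pseudo-polynomial} to any integer sequence with this property. Ruzsa \cite{ruzsa} conjectured that a pseudo-polynomial with $\limsup_n|a_n|^{1/n}<e$ is \emph{a polynomial}, meaning that some $Q\in\mathbb Q[X]$ satisfies $a_n=Q(n)$ for all $n\ge0$. Hall and Ruzsa each proved this with $e-1$ in place of $e$. The constant was raised to $e^{0.66}$ by Perelli and Zannier \cite{pz2}, and to $e^{0.75}$ by Zannier \cite{zannier}. These results only use prime moduli, which led Delaygue and Rivoal \cite{dr} to the following terminology.

\begin{defi}
A primary pseudo-polynomial is a sequence of integers $(a_n)_{n\ge0}$ such that every prime $p$ divides $a_{n+p}-a_n$ for all $n\ge0$. It is called genuine if it is not a polynomial.
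\end{defi}

Sums, differences, termwise products and shifts of primary pseudo-polynomials are again primary pseudo-polynomials. Moreover, if a primary pseudo-polynomial agrees with some $Q\in\mathbb Q[X]$ for all large $n$, then it does so for all $n\ge0$. Indeed, if $w\ge1$ is an integer such that $wQ\in\mathbb Z[X]$, then for any fixed $n$ and all large primes $p$,
\begin{equation}\label{eq:eventually}
wa_n\equiv wa_{n+p}=wQ(n+p)\equiv wQ(n)\mod p.
\end{equation}

Let $P_n$ be the product of the primes $p\le n$, with $P_0=P_1=1$. We use the Prime Number Theorem in the form $P_n^{1/n}\to e$. For effectivity, we use the inequality of Rosser and Schoenfeld \cite[(3.16)]{rs}
\begin{equation}\label{eq:rs}
\log P_n>n\Big(1-\frac1{\log n}\Big)\qquad(n\ge41).
\end{equation}
The \emph{binomial transform} $(b_n)_{n\ge0}$ of $(a_n)_{n\ge0}$ is defined by either of the equivalent relations
\begin{equation}\label{eq:binomial}
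b_n=\sum_{k=0}^n(-1)^{n-k}\binom nk a_k,\qquad a_n=\sum_{k=0}^n\binom nk b_k\qquad(n\ge0).
\end{equation}
Since the $\binom Xk$ form a basis of $\mathbb Q[X]$, an integer sequence is a polynomial exactly when its binomial transform has finitely many non-zero terms.

\medskip

This paper gives simpler proofs of the four main results of \cite{dr}, whose numbering we keep. Our chief concern is Theorem~\ref{theo:rec}, the effective Perelli--Zannier Theorem, which has by far the longest proof there. Its new proof, in \S\ref{ssec:det} and \S\ref{ssec:rec}, does not depend on the other theorems.

\medskip

\noindent{\bf{\em $\bullet$ The analogue of Hall's criterion.}}
Hall showed that $(a_n)_{n\ge0}$ is a pseudo-polynomial if and only if $\mathrm{lcm}\{1,\ldots,n\}$ divides $b_n$ for all $n\ge1$. For prime moduli, the corresponding statement and its consequences read as follows.

\begin{theo}\label{theo:hall}
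Let $(a_n)_{n\ge0}$ be an integer sequence with binomial transform $(b_n)_{n\ge0}$.
\begin{itemize}
\item[$(i)$] It is a primary pseudo-polynomial if and only if $P_n\mid b_n$ for all $n\ge0$.
\item[$(ii)$] If it is a genuine primary pseudo-polynomial, then $b_n\ne0$ for infinitely many $n$, and $\liminf|b_n|^{1/n}\ge e$ along these $n$.
\item[$(iii)$] If it is a primary pseudo-polynomial and $\limsup_n|a_n|^{1/n}<e-1$, then it is a polynomial.
\item[$(iv)$] For each $\varphi:\mathbb N\to\mathbb R$, uncountably many genuine primary pseudo-polynomials $(A_n)_{n\ge0}$ satisfy $\varphi(n)\le A_n<\varphi(n)+2P_n$ for all $n\ge0$.
\end{itemize}
\end{theo}

The restriction to non-zero terms in $(ii)$ is not written in \cite{dr}, but it is necessary: take $b_n=P_n$ for even $n$ and $b_n=0$ for odd $n$.

\medskip

\noindent{\bf{\em $\bullet$ Algebraic generating series.}}
Set $f_a(x):=\sum_{n\ge0}a_nx^n$ and $f_b(x):=\sum_{n\ge0}b_nx^n$. Then \eqref{eq:binomial} becomes
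\begin{equation}\label{eq:fab}
(1+x)f_b(x)=f_a\big(x/(1+x)\big).
\end{equation}

\begin{theo}\label{theo:alg}
The following holds for every primary pseudo-polynomial $(a_n)_{n\ge0}$.
\begin{itemize}
\item[$(i)$] If some derivative $f_a^{(m)}$, $m\ge0$, is algebraic over $\mathbb Q(x)$, then $(a_n)_{n\ge0}$ is a polynomial. In particular, $f_a$ is rational.
\item[$(ii)$] The series $f_b$ is either transcendental over $\mathbb Q(x)$ or an element of $\mathbb Z[x]$.
\end{itemize}
\end{theo}

The case $m=0$ is due to Zannier \cite{zannier}. Our proof is a variant of his divisibility argument, which is reproduced in \cite[\S3]{kup}. As in \cite{dr}, we work with $f_b$.

\medskip

\noindent{\bf{\em $\bullet$ The effective Perelli--Zannier Theorem.}}
The height $H(Q)$ of a polynomial $Q$ is the largest modulus of its coefficients.

\begin{theo}\label{theo:rec}
Given $c>0$ and $1<\delta<e$, there is an effectively computable number $H(c,\delta)\ge1$ with the following property. Every primary pseudo-polynomial such that $|a_n|\le c\delta^n$ for all $n\ge0$ satisfies a recurrence
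\begin{equation}\label{eq:rec}
\sum_{j=0}^Sp_j(n)a_{n+j}=0\qquad(n\ge0),
\end{equation}
where $p_0,\ldots,p_S\in\mathbb Z[X]$ are not all zero and
\begin{equation}\label{eq:bounds}
\max_j\deg(p_j)\le\Big\lfloor\frac{\log\delta}{1-\log\delta}\Big\rfloor,\qquad
\max_jH(p_j)\le H(c,\delta),\qquad
S\le\frac{\log H(c,\delta)}{\log\delta}.
\end{equation}
On the other hand, for every $\delta>e$, some primary pseudo-polynomial is $O(\delta^n)$ and satisfies no non-trivial recurrence of the form \eqref{eq:rec}.
\end{theo}

Put $t:=\log\delta/(1-\log\delta)>0$. The degree bound of \cite[Theorem 3]{dr} is
$$
\max\Big(0,\Big\lceil\frac{5\log\delta-1}{1-\log\delta}\Big\rceil\Big)=\lceil4t\rceil-1\ge\lfloor t\rfloor,
$$
so Theorem~\ref{theo:rec} contains that result. A value of $H(c,\delta)$ is given in \eqref{eq:H}.

The proof in \cite{dr} follows the method of \cite{pz2}. One counts the possible initial segments of primary pseudo-polynomials of a given size. The box principle then gives an auxiliary sequence which vanishes on an interval $[0,M]$. Its zeros are extrapolated to an interval beyond $2M$, and from there back to $M+1$. Finally, effectivity requires a bound for an infinite product, obtained with the dilogarithm, and an optimization of several parameters. Counting and extrapolation are also the basis of Zannier's refinement \cite{zannier}, which gives better degrees in a limited range of $\delta$. The same is true of Kuperberg's simplified version \cite[\S3]{kup}, which reaches degree $1$ for $\log\delta<2/3$, as \eqref{eq:bounds} does.

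We use none of these steps. To any linearly independent primary pseudo-polynomials we attach a determinant which is a non-zero integer. For a long enough list of the sequences $n^ia_{n+j}$, the trivial estimate would make it smaller than $1$, so these sequences are dependent. By Cramer's rule, the coefficients of a relation are determinants of the same kind, and the same estimate bounds them.

The closest earlier argument is that of Delaygue \cite{del}. He proves that the Hankel determinant of order $r$ of a primary pseudo-polynomial is divisible by $P_0P_1\cdots P_{r-1}$. Taking the Perelli--Zannier Theorem as an input, he deduces Ruzsa's conjecture when $f_a$ has at most two singular directions. Lemma~\ref{lem:det} below extends this divisibility to arbitrary families of sequences, with the columns chosen so that the determinant cannot vanish. It rests on the divisibility of the first non-zero term of a sequence, whose analogue over $\mathbb F_q[T]$ was used by Bell and Nguyen \cite[Lemma 2.1]{bn}. Replacing an auxiliary construction by a determinant, and selecting columns by orders of vanishing, are familiar ideas from Laurent's interpolation determinants \cite{laurent} and Bost's slope method \cite{bost}; see also \cite{cdt}.

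\medskip

\noindent{\bf{\em $\bullet$ Interpolation in a half-plane.}}
The last result is proved in \cite{dr} for $\rho<\log(2\sqrt e)\approx1.193$, by means of N\"orlund's estimates on a circle. Integration along two vertical lines is easier, and it reaches $\log(e+1)\approx1.313$. This is the constant obtained by Perelli and Zannier for entire functions (see \cite[\S1]{dr}).

\begin{theo}\label{theo:polya}
Let $c>0$ and $0<\rho<\log(e+1)$. Let $F$ be analytic in a half-plane $\Re(z)>u$, where it satisfies $|F(z)|\le ce^{\rho\Re(z)}$. If $F(n)=a_n$ for all large $n$, where $(a_n)_{n\ge0}$ is a primary pseudo-polynomial, then $F\in\mathbb Q[z]$ and $(a_n)_{n\ge0}$ is a polynomial. In fact, both are constant.
\end{theo}

The four proofs occupy \S\ref{sec:hall} to \S\ref{sec:polya}, in the order of the statements.

\section{Proof of Theorem \ref{theo:hall}}\label{sec:hall}

$(i)$ Let $E$ be the shift operator and $\Delta:=E-1$, so that $b_n=(\Delta^na)_0$. For a prime $p$, we have the standard congruence $\Delta^p\equiv E^p-1\mod p$. Thus $a$ has period $p$ modulo $p$ if and only if $\Delta^pa$ vanishes modulo $p$. By \eqref{eq:binomial}, a sequence vanishes modulo $p$ if and only if its binomial transform does, and the transform of $\Delta^pa$ is $(b_{n+p})_{n\ge0}$. The condition at $p$ is therefore that $p\mid b_n$ for all $n\ge p$. Letting $p$ vary gives $(i)$.

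\medskip

$(ii)$ Infinitely many $b_n$ are non-zero because $a$ is not a polynomial. By $(i)$, these satisfy $|b_n|\ge P_n=e^{n+o(n)}$.

\medskip

$(iii)$ If $|a_n|\le c\delta^n$ with $0<\delta<e-1$, then $|b_n|\le c(1+\delta)^n$ by \eqref{eq:binomial}. By $(ii)$, the sequence $a$ is not genuine.

\medskip

$(iv)$ Like Hall \cite{hall}, we choose the terms one at a time. By $(i)$ and \eqref{eq:binomial}, the only arithmetic constraint is that each $A_n$ lie in a class modulo $P_n$ determined by $A_0,\ldots,A_{n-1}$. The interval $[\varphi(n),\varphi(n)+2P_n)$ contains exactly two members of this class. Two choices at each step give uncountably many sequences, and only countably many of them are polynomials.

\section{Proof of Theorem \ref{theo:alg}}\label{sec:alg}

We begin with $(ii)$. If $f_b$ is algebraic and non-zero, its minimal equation can be written
$$
B_0=f_b\cdot(B_1+B_2f_b+\cdots+B_sf_b^{s-1}),\qquad B_j\in\mathbb Z[x],\quad B_0\ne0.
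$$
Let $p$ be a prime which does not divide the leading coefficient of $B_0$. By Theorem~\ref{theo:hall}$(i)$, the reduction of $f_b$ modulo $p$ is a polynomial. The equation shows that it divides the non-zero reduction of $B_0$ in $\mathbb F_p[x]$, so its degree is at most $\deg B_0$. Hence each $b_n$ with $n>\deg B_0$ is divisible by infinitely many primes, and is zero.

\medskip

For $(i)$, let $T(X):=X(X-1)\cdots(X-m+1)$, with $T=1$ if $m=0$. The primary pseudo-polynomial $(T(n)a_n)_{n\ge0}$ has the algebraic generating series $x^mf_a^{(m)}(x)$. Applying \eqref{eq:fab} and $(ii)$ to this sequence, we find $Q\in\mathbb Q[X]$ such that $T(n)a_n=Q(n)$ for all $n\ge0$. Since $Q$ vanishes at $0,\ldots,m-1$, the quotient $Q/T$ lies in $\mathbb Q[X]$. It agrees with $a_n$ for $n\ge m$, hence for all $n\ge0$ by \eqref{eq:eventually}.

\section{Proof of Theorem \ref{theo:rec}}\label{sec:rec}

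In this section, we also write $v(n)$ for the $n$-th term of a sequence $v$. Linear independence is understood over $\mathbb Q$.

\subsection{An integer determinant}\label{ssec:det}

\begin{lem}\label{lem:det}
Let $\Lambda$ be an additive group of rank $r\ge1$ generated by finitely many primary pseudo-polynomials. There exist integers $0\le n_0<\cdots<n_{r-1}$ such that
$$
W(v_0,\ldots,v_{r-1}):=\det\Big(\frac{v_k(n_i)}{P_{n_i}}\Big)_{0\le i,k<r}
$$
is an integer for all $v_0,\ldots,v_{r-1}\in\Lambda$, and is non-zero when they are linearly independent.
\end{lem}

\begin{proof}
Row reduction over $\mathbb Z$ gives a basis $g_0,\ldots,g_{r-1}$ of $\Lambda$ whose first non-zero terms occur at indices $n_0<\cdots<n_{r-1}$. Explicitly, let $n_0$ be the first index at which some element of $\Lambda$ is non-zero. Choose $g_0\in\Lambda$ such that $g_0(n_0)$ generates $\{v(n_0):v\in\Lambda\}$, and repeat with the subgroup $\{v\in\Lambda:v(n_0)=0\}$.

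Each $g_i$ is a primary pseudo-polynomial, so for every prime $p\le n_i$,
$$
g_i(n_i)\equiv g_i(n_i-p)=0\mod p.
$$
Hence $P_{n_i}$ divides $g_i(n_i)$, and the triangular determinant $W(g_0,\ldots,g_{r-1})=\prod_ig_i(n_i)/P_{n_i}$ is a non-zero integer. Finally, $W(v_0,\ldots,v_{r-1})=\det(M)\,W(g_0,\ldots,g_{r-1})$, where $M$ is the integer matrix of the coordinates of the $v_k$ in this basis.
\end{proof}

\subsection{Construction of the recurrence}\label{ssec:rec}

If $a$ is the zero sequence, we take $S=0$ and $p_0=1$. Assume from now on that it is not. Set
$$
d:=\Big\lfloor\frac{\log\delta}{1-\log\delta}\Big\rfloor,\qquad\alpha:=\delta^{1/(d+1)},\qquad\beta:=\sqrt{\alpha e/\delta}.
$$
The inequality $d+1>\log\delta/(1-\log\delta)$ says that $\alpha<e/\delta$, so that $1<\alpha<\beta<e/\delta$. Since $\beta\delta<e$, we can use \eqref{eq:rs} to compute $C\ge1$ such that $c(n+1)^d(\beta\delta)^n\le CP_n$ for all $n\ge0$. Let $R$ be the least positive integer such that $(\beta/\alpha)^{(R-1)/2}>RC$, and set
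\begin{equation}\label{eq:H}
H(c,\delta):=(RC\delta)^R.
\end{equation}
All these numbers depend only on $c$ and $\delta$.

We define primary pseudo-polynomials $u_0,u_1,\ldots$ by
$$
u_k(n):=n^ia_{n+j},\qquad\text{where } k=(d+1)j+i,\quad 0\le i\le d,
$$
with $0^0=1$. Since $\delta^j\le\alpha^k$, we have $|u_k(n)|/P_n\le C\alpha^k\beta^{-n}$. Suppose that $u_{k_0},\ldots,u_{k_{r-1}}$ belong to a group $\Lambda$ as in Lemma~\ref{lem:det}. The determinant $W$ is a sum of $r!\le r^r$ terms, and $n_i\ge i$, so that
\begin{equation}\label{eq:key}
|W(u_{k_0},\ldots,u_{k_{r-1}})|\le(rC)^r\,\alpha^{k_0+\cdots+k_{r-1}}\,\beta^{-r(r-1)/2}.
\end{equation}

If $u_0,\ldots,u_{R-1}$ were linearly independent, Lemma~\ref{lem:det} applied to the group they generate would give
$$
1\le|W(u_0,\ldots,u_{R-1})|\le\big(RC(\alpha/\beta)^{(R-1)/2}\big)^R<1.
$$
They are therefore dependent. As $u_0\neq0$, there is an $r$ with $1\le r<R$ such that $u_0,\ldots,u_{r-1}$ are independent and $u_r=\sum_{k<r}y_ku_k$ with $y_k\in\mathbb Q$.

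We now apply Lemma~\ref{lem:det} to the group of rank $r$ generated by $u_0,\ldots,u_r$. It provides the integers
$$
x_r:=-W(u_0,\ldots,u_{r-1})\ne0,\qquad
x_k:=W(u_0,\ldots,u_{k-1},u_r,u_{k+1},\ldots,u_{r-1})\quad(0\le k<r).
$$
Since $W$ is multilinear and alternating, $x_k=-y_kx_r$ for $k<r$, and thus $\sum_{k=0}^rx_ku_k=0$. With $x_k:=0$ for $k>r$, this is the recurrence \eqref{eq:rec} for
$$
p_j(X):=\sum_{i=0}^dx_{(d+1)j+i}X^i,\qquad S:=\Big\lfloor\frac r{d+1}\Big\rfloor.
$$
In each of the determinants defining $x_0,\ldots,x_r$, the indices add up to at most $r+r(r-1)/2$. Hence \eqref{eq:key} gives $|x_k|\le(rC\alpha)^r\le H(c,\delta)$. Finally, $\deg(p_j)\le d$ and $\delta^S\le\delta^R\le H(c,\delta)$. This proves \eqref{eq:bounds}.

\subsection{Optimality of the constant $e$}

By Theorem~\ref{theo:hall}$(iv)$, uncountably many primary pseudo-polynomials satisfy $0\le A_n<2P_n$ for all $n$, and they are $O(\delta^n)$ for every $\delta>e$. There are only countably many non-trivial recurrences \eqref{eq:rec}. Each has countably many integer solutions: we may assume $p_S\neq0$, so that $p_S(n)\ne0$ for large $n$ and a solution is determined by a fixed finite number of initial terms. Hence some $(A_n)_{n\ge0}$ satisfies none of these recurrences. The proof of Theorem~\ref{theo:rec} is complete.

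\section{Proof of Theorem \ref{theo:polya}}\label{sec:polya}

By \eqref{eq:eventually}, it suffices to show that $F$ is constant. We may replace $a_n$ and $F(z)$ by $a_{n+m}$ and $F(z+m)$ for a large integer $m$, and change $c$ accordingly. We thus assume that $u<-1$ and that $F(n)=a_n$ for all $n\ge0$.

Let $N\ge n\ge1$ be integers. The function
$$
K(z):=\frac{n!\,F(z)}{z(z-1)\cdots(z-n)}
$$
has residue $(-1)^{n-k}\binom nka_k$ at $k\in\{0,\ldots,n\}$. It is $O(|z|^{-2})$ as $z\to\infty$ in the strip $-1\le\Re(z)\le N+1$. By the residue theorem,
$$
b_n=I(N+1)-I(-1),\qquad\text{where } I(x):=\frac1{2\pi}\int_{-\infty}^{\infty}K(x+iy)\,dy.
$$
For $x\in\{-1,N+1\}$, let $L$ be the largest of the distances $|x-k|$, $0\le k\le n$. Each of the $n+1\ge2$ factors of the denominator satisfies $|x+iy-k|\ge|x-k|(1+y^2/L^2)^{1/2}$. Since $\int_{\mathbb R}(1+y^2/L^2)^{-1}dy=\pi L$, we get $|I(x)|\le ce^{\rho x}\,n!\,L/\prod_{k=0}^n|x-k|$. Here $L=n+1$ for $x=-1$ and $L=N+1$ for $x=N+1$, so that
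\begin{equation}\label{eq:strip}
|b_n|-c\le c\,e^{\rho(N+1)}\binom Nn^{-1}.
\end{equation}

Choose $\lambda\in(1,e)$ such that $e^\rho<1+\lambda$. We multiply \eqref{eq:strip} by $\binom Nn(1+\lambda)^{-N-1}$ and sum over $N\ge n$. These weights add up to $\lambda^{-n-1}$ by the binomial series, whence
$$
(|b_n|-c)\,\lambda^{-n-1}\le c\sum_{N\ge0}\Big(\frac{e^\rho}{1+\lambda}\Big)^{N+1}<\infty.
$$
Thus $b_n=O(\lambda^n)$. By Theorem~\ref{theo:hall}$(ii)$, there is a $Q\in\mathbb Q[X]$ such that $a_n=Q(n)$ for all $n\ge0$.

We conclude, as in \cite{dr}, with Carlson's theorem \cite[\S5.81]{tit}: a function which is analytic in $\Re(z)\ge0$, is $O(e^{\tau|z|})$ there for some $\tau<\pi$, and vanishes at all non-negative integers, is identically zero. It applies to $F-Q$ with $\tau=\rho$, so $F=Q$. Since $F$ is bounded on the imaginary axis, this polynomial is constant.

\end{document}
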